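\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}

\title[Elliptic surfaces without negative curves]{Elliptic surfaces of geometric genus zero\\ without negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elliptic surface, multiple fiber, ample cone, symplectic cone}
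\subjclass{14J27, 32Q15, 53D35}

\begin{document}

\begin{abstract}
Let $X$ be a minimal elliptic surface of Kodaira dimension one with $p_g=q=0$. Following a question of T.-J.~Li, Cascini and Panov asked whether the underlying $4$-manifold has a complex structure whose K\"ahler cone is as large as the symplectic cone, or equivalently one with no curve of negative self-intersection. We prove that it does under a divisibility condition on the multiplicities of the fibers. For each bound on the multiplicities, the condition holds for a proportion of the deformation types which tends to $1$ with the number of multiple fibers. The resulting surfaces have a metric of constant scalar curvature in every K\"ahler class. For the remaining types, which include the Dolgachev surfaces, we obtain an explicit subcone of the K\"ahler cone.
\end{abstract}

\maketitle

\section*{Introduction}

On a projective surface with $p_g=0$, every real cohomology class of degree two is the class of an $\R$-divisor, and the K\"ahler cone is the part of the positive cone cut out by the curves of negative self-intersection. The symplectic picture is simpler. By a theorem of Li and Liu \cite{LL}, only the exceptional spheres constrain the class of a symplectic form, so that on a minimal surface every class of positive square is symplectic. The other negative curves disappear under a generic perturbation of the almost complex structure, and one may ask if an integrable deformation is enough to remove them. Li \cite{Li} calls a complex structure \textsl{symplectic generic} if every symplectic form with the same canonical class is cohomologous to a K\"ahler form, and asks in \cite[Question 4.6]{Li} whether such a structure exists when $p_g=0$. For blowups of $\PP^2$ this amounts to the conjecture that all negative curves on a very general blowup are exceptional curves. That conjecture is open, although one of its consequences, Nagata's conjecture, has recently been proved \cite{OAI}.

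Cascini and Panov \cite{CP} showed that the answer to Li's question is negative for the blowup of an elliptic ruled surface at a point and for the Burniat surfaces with $K^2=6$. Ning \cite{Ning} did the same for the blowup of an Enriques surface. In the other direction, it is shown in \cite[\S4]{CP} that the answer is positive for Enriques and bielliptic surfaces and for certain surfaces of general type with $b_2\leq 2$. That paper ends with the problem of showing that it is also positive for the minimal elliptic surfaces of Kodaira dimension one with $p_g=0$ and Euler number $12$. These form infinitely many deformation types, one for each list $(m_1,\dots,m_k)$ of multiplicities with $k\geq 2$ other than $(2,2)$. As far as we know, the problem has not been settled for any of them. The difficulty is that the Picard number is always $10$, so that Hodge theory does not remove any class, while adjunction no longer confines the negative curves to rational curves as it does on an Enriques surface.

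In this paper we solve the problem for a large set of deformation types. Call a list of positive integers \textsl{balanced} if each entry divides the least common multiple of the others. Our main result, Theorem~\ref{main}, is that a symplectic generic complex structure exists whenever the multiplicities can be divided into two groups, each of which becomes balanced on adding the entry $2$. This holds, for instance, if the list of multiplicities is itself balanced and contains a $2$, or if there are at least four multiple fibers, all of the same even multiplicity. Every list can be made to satisfy the condition by adding two entries, and among lists with entries at most $N$ the proportion which satisfy it tends to $1$ as $k\to\infty$. We do not solve the whole problem. In particular, the condition fails for the simply connected surfaces, the Dolgachev surfaces. For arbitrary multiplicities we prove only that there is a complex structure on which every class $\xi$ in the positive cone with $\xi^2\geq (\xi\cdot F/M)^2$ is nef, where $F$ is the class of a fiber and $M=\lcm(m_1,\dots,m_k)$.

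Both results come from one statement, Theorem~\ref{split}: the nef cone does not shrink when a multiple fiber is broken up into several nearby ones in very general position. This operation is not a deformation, and it can change the Kodaira dimension and the fundamental group. However, at an arbitrarily small cost in cohomology, a K\"ahler form can be replaced by a semipositive form which is translation invariant near the given fiber, and such a form can be carried over to the new surface. The ingredients are standard: Kodaira's logarithmic transformations \cite{Kod}, the semi-flat or Betti form of a family of elliptic curves \cite{GSVY}, and the regularized maximum of two potentials \cite[I \S5]{Dem}. The passage from special members of a family to the very general one is the same principle which underlies the generic ample cone of an anticanonical pair \cite[\S2]{Fr}.

The paper is arranged as follows. Section 1 collects the facts we need on elliptic surfaces and on nef classes in families, and describes the local models for multiple fibers. In Section 2 we split a multiple fiber and compare the nef cones before and after. Section 3 determines which multiplicities can be reached in this way and proves the main theorem and its corollaries. Section 4 contains examples.

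\medskip
\noindent\textbf{Notation and conventions.} We work over $\C$. A \textsl{negative curve} is an irreducible curve $C$ with $C^2<0$. For a projective surface $X$ with $p_g=0$, we write $\mathcal{C}^+(X)$ for the component of $\{\xi\in H^2(X;\R):\xi^2>0\}$ containing the ample classes and $\Nef(X)\subseteq\overline{\mathcal{C}^+}(X)$ for the nef cone. The interior of $\Nef(X)$ is the K\"ahler cone. We set $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$. The order of an element of a group always means its exact order.

\section{Preliminaries}

By an \textsl{elliptic surface of genus zero} we mean a smooth compact complex surface $X$ of Euler number $12$, together with a relatively minimal elliptic fibration $f\colon X\to\PP^1$. Such a surface has $p_g=q=0$ and $b_2=10$, and it is projective. Its \textsl{type} is the unordered list $(m_1,\dots,m_k)$ of the multiplicities of its multiple fibers. Entries equal to $1$ may be added to a type or deleted from it at will. If $F\in H^2(X;\R)$ is the class of a general fiber, the canonical bundle formula reads
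\begin{equation}\label{canonical}
K_X\equiv\Bigl(-1+\sum_{i=1}^k\bigl(1-\tfrac1{m_i}\bigr)\Bigr)F .
\end{equation}
Thus $X$ is rational if $k\leq1$, an Enriques surface if the type is $(2,2)$, and minimal of Kodaira dimension one otherwise. A fiber is of \textsl{type $nI_0$} if it is $n$ times a smooth elliptic curve; we allow $n=1$. For these facts see \cite[V]{BHPV}. The following is a special case of \cite[I, Theorem 7.6]{FM}.

\begin{theorem}\label{deftype}
Two elliptic surfaces of genus zero of the same type are deformation equivalent. In particular, there is an orientation preserving diffeomorphism between them. \qed
\end{theorem}

\begin{lemma}\label{round}
A projective surface $X$ with $p_g=0$ has no negative curves if and only if $\Nef(X)=\overline{\mathcal{C}^+}(X)$.
\end{lemma}
\begin{proof}
By the Hodge index theorem, the cone $\overline{\mathcal{C}^+}(X)$ is self-dual. Hence all of its elements are nef if and only if it contains the class of every irreducible curve.
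\end{proof}

\begin{lemma}\label{generic}
Let $\mathcal{X}\to P$ be a smooth proper family of projective surfaces $X_p$ with $p_g=q=0$ over a connected complex manifold. Suppose given a vector space $V$ and isomorphisms $\iota_p\colon V\to H^2(X_p;\R)$ which are locally constant in $p$. Then there exists $p^*\in P$ with the following property: if $\xi\in V$ and $\iota_p(\xi)$ is nef for some $p\in P$, then $\iota_{p^*}(\xi)$ is nef.
\end{lemma}
\begin{proof}
We may replace $P$ by its universal cover, and so identify all of the groups $H^2(X_p;\Z)$. For $c$ in this group, let $Z_c$ be the set of $p$ such that the unique line bundle on $X_p$ with Chern class $c$ has a nonzero section. Since $H^i(X_p;\OO)=0$ for $i=1,2$, the part of $\mathcal X$ over a small ball in $P$ has $H^2(\OO)=0$, and hence carries a line bundle with Chern class $c$. By the semicontinuity theorem, $Z_c$ is a closed analytic subset of $P$. By Baire's theorem there is a point $p^*$ lying on none of the $Z_c$ which are different from $P$. The class $c$ of any curve on $X_{p^*}$ is then effective on every $X_p$. Thus $\iota_{p^*}(\xi)\cdot c=\iota_p(\xi)\cdot c\geq0$ whenever $\iota_p(\xi)$ is nef.
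\end{proof}

We turn to the local models. Let $\Delta_\rho=\{t\in\C:|t|<\rho\}$ and $\Delta=\Delta_1$. Given a holomorphic function $\tau$ on $\Delta$ with $\im\tau>0$, let
$$J=(\Delta\times\C)/(\Z+\Z\tau(t))$$
be the corresponding family of elliptic curves. Write the fiber coordinate as $z=x+\tau(t)y$ with $x,y$ real. Then $(t,x,y)$ identifies $J$ with $\Delta\times\R^2/\Z^2$ as a smooth manifold. The group $\R^2/\Z^2$ acts on $J$ by translation, and the action is holomorphic because $(a',a'')$ acts by $z\mapsto z+a'+a''\tau(t)$. A differential form on $J$, or on $J|\Delta_\rho$, will be called \textsl{invariant} if it is invariant under this action. Examples are $dx$, $dy$, and forms pulled back from $\Delta$.

Let $\beta=dx\wedge dy$. For a holomorphic function $s$ on $\Delta$, write $s=s_1+\tau s_2$ with $s_1,s_2$ real valued, and let $\beta_s$ be the pullback of $\beta$ under the automorphism $z\mapsto z+s(t)$ of $J$.

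\begin{lemma}\label{betti}
The form $\beta_s$ is a closed, invariant, semipositive $(1,1)$-form. Moreover $\beta_s=\beta+d\gamma_s$, where $\gamma_s=s_1\,dy-s_2\,dx+s_1\,ds_2$ is invariant, and on the fiber over $t$ we have $\gamma_s^{0,1}=s(t)\,(dy)^{0,1}$.
\end{lemma}
\begin{proof}
The form $\theta=dx+\tau\,dy=dz-y\tau'(t)\,dt$ has type $(1,0)$, and
$$\beta=\frac{\ii}{2\im\tau}\,\theta\wedge\bar\theta .$$
So $\beta$ is a semipositive $(1,1)$-form, and therefore so is $\beta_s$. The formula $\beta_s=(dx+ds_1)\wedge(dy+ds_2)$ shows that $\beta_s$ is closed and invariant and that $\beta_s-\beta=d\gamma_s$. Finally, $\theta^{0,1}=0$ gives $(dx)^{0,1}=-\tau(dy)^{0,1}$, and $ds_2$ vanishes on the fibers.
\end{proof}

\begin{definition}\label{model}
Let $a_1,\dots,a_r\in(\Q/\Z)^2$, let $m_i$ be the order of $a_i$, and let $p=(p_1,\dots,p_r)$ be an $r$-tuple of distinct points of $\Delta$. Let $B_p$ be the smooth curve
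$$B_p=\{(t,u_1,\dots,u_r)\in\Delta\times\C^r: u_i^{m_i}=t-p_i\text{ for all }i\}.$$
The group $\Gamma=\prod_i\Z/m_i\Z$ acts on $B_p\times_\Delta J$: its $i$th generator $g_i$ multiplies $u_i$ by $e^{2\pi\ii/m_i}$, fixes the other $u_j$, and translates $J$ by $a_i$. Set
$$T_p=(B_p\times_\Delta J)/\Gamma .$$
In the special case where $r=1$, $p_1=0$ and $a_1=a$, we write $T(a)$ for $T_p$.
\end{definition}

An element of $\Gamma$ with a fixed point on $B_p$ is a power of some $g_i$, and a nontrivial power of $g_i$ acts on $J$ by a nonzero translation. Hence $\Gamma$ acts freely and $T_p$ is a smooth surface. Since $\Gamma$ is transitive on the fibers of $B_p\to\Delta$, the map $T_p\to\Delta$ is an elliptic fibration. Its fiber over $p_i$ has type $m_iI_0$, and its other fibers are smooth. An invariant form on $J$ pulls back to a $\Gamma$-invariant form on $B_p\times_\Delta J$, and so \textsl{induces} a smooth form on $T_p$, which we denote by the same letter.

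We use the following results of Kodaira (\cite{Kod}, \cite[V \S13]{BHPV}). Every fiber of type $nI_0$ has a neighborhood which is isomorphic over $\Delta$ to $T(a)$, for a suitable coordinate $t$, a suitable $\tau$, and some $a$ of order $n$. Conversely, a logarithmic transformation replaces a given smooth fiber by one of type $nI_0$ without changing the other fibers.

\section{Splitting a multiple fiber}

In this section $X$ is an elliptic surface of genus zero with a fiber of type $nI_0$. We identify a neighborhood $f^{-1}(\Delta)$ of this fiber with $T(a)$, and fix a decomposition
$$a=a_1+\dots+a_r$$
in $(\Q/\Z)^2$, where $a_i$ has order $m_i$. Let $P$ be the connected complex manifold of $r$-tuples of distinct points of $\Delta_{1/2}$, and for $p\in P$ put $|p|=\max_i|p_i|$.

Let $A$ be the annulus $|p|<|t|<1$ and let $\widetilde A$ be its universal cover, with coordinate $\ell$ such that $t=e^{2\pi\ii\ell}$. Using the principal branch of the root, define $\widetilde A\to B_p$ by
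$$u_i=e^{2\pi\ii\ell/m_i}\,(1-p_i/t)^{1/m_i}.$$
This map carries the deck transformation $\ell\mapsto\ell+1$ to $g_1\cdots g_r$. As $B_p$ is a principal $\Gamma$-bundle over $A$, we obtain an isomorphism
$$(\widetilde A\times_\Delta J)/\Z\;\cong\;T_p|A,$$
where the generator of $\Z$ acts by $\ell\mapsto\ell+1$ and by translation by $\sum_ia_i=a$. The same reasoning identifies the left side with $T(a)|A$. The resulting isomorphism
\begin{equation}\label{glue}
T_p|A\cong T(a)|A
\end{equation}
depends holomorphically on $p$, and it identifies the forms induced on the two sides by any invariant form on $J$.

\begin{definition}
Let $X_p$ be the surface obtained by gluing $T_p$ to the complement in $X$ of $f^{-1}(\{|t|\leq|p|\})$ by means of \eqref{glue}.
\end{definition}

The surface $X_p$ is a relatively minimal elliptic surface over $\PP^1$. It has the same fibers as $X$ outside $\Delta$, and hence the same Euler number. So it is an elliptic surface of genus zero, and its type is obtained from that of $X$ by replacing $n$ with $m_1,\dots,m_r$. Performing the gluing over the fixed annulus $1/2<|t|<1$, we see that the $X_p$ are the fibers of a smooth proper family $\mathcal{X}\to P$. Note that $X$ is not in general a member of this family.

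\begin{definition}
Let $0<\rho\leq1$. A smooth form $\alpha$ on $X$ is \textsl{$\rho$-adapted} if its restriction to $f^{-1}(\Delta_\rho)$ is induced by an invariant form $\tilde\alpha$ on $J|\Delta_\rho$. In this case, for $|p|<\rho$, let $\alpha_p$ be the form on $X_p$ which is induced by $\tilde\alpha$ over $\Delta_\rho$ and is equal to $\alpha$ over the complement of $\{|t|\leq|p|\}$.
\end{definition}

The two descriptions of $\alpha_p$ agree on the overlap, by the property of \eqref{glue} noted above. Over a small disk avoiding $0$ and the $p_i$, both $T(a)$ and $T_p$ are isomorphic to $J$ in a way which identifies the induced forms with $\tilde\alpha$. It follows that $\alpha$ determines $\tilde\alpha$, that $\alpha\mapsto\alpha_p$ commutes with $d$ and with wedge products, and that
\begin{equation}\label{integral}
\int_{X_p}\alpha_p=\int_X\alpha
\end{equation}
if $\alpha$ has degree $4$.

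The manifold $T(a)|\Delta_\rho$ is a finite free quotient of the product of a disk and a torus, by a group acting trivially on cohomology. So its real cohomology has basis $dx,dy$ in degree one and $\beta$ in degree two.

\begin{lemma}\label{adapted}
\begin{enumerate}
\item[\rm(i)] Every class in $H^2(X;\R)$ is represented by a closed $\frac34$-adapted form.
\item[\rm(ii)] If a $\rho$-adapted $2$-form is exact and $0<\rho'<\rho$, then it is the differential of a $\rho'$-adapted $1$-form.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\alpha$ be a closed $2$-form. On $T(a)$ we can write $\alpha=w\beta+d\gamma$ with $w\in\R$. If $\chi$ is a smooth function with compact support in $\Delta$ which is equal to $1$ on $\Delta_{3/4}$, then $\alpha-d(\chi\gamma)$ is as required.

\smallskip\noindent
(ii) Let $\alpha=d\gamma$ be $\rho$-adapted. The invariant form $\tilde\alpha$ is closed and has integral zero over the fibers, so it is exact on $J|\Delta_\rho$. Averaging a primitive over $\R^2/\Z^2$, we find an invariant $\tilde\gamma$ with $\tilde\alpha=d\tilde\gamma$. Then $\gamma-\tilde\gamma$ is closed on $T(a)|\Delta_\rho$, so that
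$$\gamma=\tilde\gamma+c_1\,dx+c_2\,dy+dh$$
there, for constants $c_1,c_2$ and a function $h$. If $\chi$ has compact support in $\Delta_\rho$ and is equal to $1$ on $\Delta_{\rho'}$, then $\gamma-d(\chi h)$ is a $\rho'$-adapted primitive of $\alpha$.
\end{proof}

\begin{proposition}\label{isometry}
There are isometries $\iota_p\colon H^2(X;\R)\to H^2(X_p;\R)$, locally constant in $p\in P$, such that $\iota_p[\alpha]=[\alpha_p]$ whenever $\alpha$ is a closed $\rho$-adapted $2$-form and $|p|<\rho$. They take $F$ to the class of a general fiber of $X_p$, and $\mathcal{C}^+(X)$ to $\mathcal{C}^+(X_p)$.
\end{proposition}
\begin{proof}
Fix $p$. By (i) of Lemma~\ref{adapted}, every class has a representative which is $\rho$-adapted for some $\rho>|p|$. By (ii), two such representatives differ by $d\gamma$, where $\gamma$ is $\rho'$-adapted for some $\rho'>|p|$, and the corresponding forms on $X_p$ then differ by $d\gamma_p$. Thus $\iota_p$ is a well-defined linear map. It preserves the intersection form by \eqref{integral}. Hence it is injective, and it is bijective since both spaces have dimension $10$.

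If $\alpha$ is closed and $\frac34$-adapted, the forms $\alpha_p$ are the restrictions of a single closed form on $\mathcal X$. This form is obtained from $\tilde\alpha$ over $\Delta_{3/4}\times P$, and is pulled back from $X$ over the complement of $\{|t|\leq\frac12\}\times P$. So $\iota_p$ is locally constant. Representing $F$ by the pullback of a $2$-form on $\PP^1$ which vanishes on $\Delta_{3/4}$, we see that $\iota_p(F)$ is the class of a general fiber. The last statement follows, since $\mathcal{C}^+$ is the component of $\{\xi^2>0\}$ on which $\xi\cdot F>0$.
\end{proof}

The main point is that adapted representatives can be chosen without losing positivity.

\begin{proposition}\label{flatten}
Let $\omega$ be a K\"ahler form on $X$ and let $w=[\omega]\cdot F$. There is a holomorphic function $s$ on $\Delta$ with the following property. For every $\varepsilon>0$, the class $[\omega]+\varepsilon F$ contains a smooth closed semipositive $(1,1)$-form $\omega_\varepsilon$ which is equal to $w\beta_s$ over $\Delta_\rho$ for some $\rho>0$.
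\end{proposition}
\begin{proof}
We first find $s$ and a smooth real function $\psi$ on $T(a)$ such that
\begin{equation}\label{potential}
\omega=w\beta_s+dd^c\psi\quad\text{on }T(a).
\end{equation}
Write $T(a)=J'/(\Z/n\Z)$, where $J'$ is the pullback of $J$ to the disk $u^n=t$. The first direct image of $\OO_{J'}$ on this disk is a line bundle whose fibers are the groups $H^1(\OO)$ of the fibers of $J'$. It is trivialized by the Dolbeault class of $(dy)^{0,1}$. Since the disk is Stein, taking invariants shows that $H^1(T(a);\OO)$ is the free module over $H^0(\Delta;\OO)$ generated by $[(dy)^{0,1}]$, and that the coefficient of a class can be computed by restricting it to the fibers.

On $T(a)$ we have $\omega-w\beta=d\gamma$ for a real $1$-form $\gamma$. As $d\gamma$ has type $(1,1)$, the form $\gamma^{0,1}$ is $\bar\partial$-closed. Since $w>0$, its class is $ws\,[(dy)^{0,1}]$ for a holomorphic function $s$ on $\Delta$. By Lemma~\ref{betti}, $w\gamma_s^{0,1}$ is $\bar\partial$-closed and has the same class. Hence $(\gamma-w\gamma_s)^{0,1}=\bar\partial\varphi$ for a smooth function $\varphi$, and
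$$\omega-w\beta_s=d(\gamma-w\gamma_s)=d(\bar\partial\varphi+\partial\bar\varphi)=\partial\bar\partial(\varphi-\bar\varphi).$$
This proves \eqref{potential}, with $\psi=4\pi\im\varphi$.

Now choose a smooth convex function $\lambda\colon\R\to\R$ with $\lambda(v)=0$ for $v\leq-1$ and $\lambda(v)=v$ for $v\geq1$. Then $0\leq\lambda'\leq1$. Set
$$v=\psi+\varepsilon\log|t|^2+c,$$
where the constant $c$ is so large that $v\geq1$ on the compact set lying over $\frac14\leq|t|\leq\frac12$. Since $\psi$ is bounded over $|t|\leq\frac12$, there is a $\rho>0$ such that $v\leq-1$ over $\Delta_\rho$. So $\lambda(v)$ extends to a smooth function which vanishes over $\Delta_\rho$. Define
$$\omega_\varepsilon=\begin{cases}w\beta_s+dd^c\lambda(v)&\text{over }\Delta_{1/2},\\ \omega&\text{over the complement of }\{|t|\leq\frac14\}.\end{cases}$$
For $t\neq0$ we have $dd^cv=\omega-w\beta_s$. Hence the two definitions agree on the overlap, and over $0<|t|<\frac12$,
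$$\omega_\varepsilon=(1-\lambda'(v))\,w\beta_s+\lambda'(v)\,\omega+\lambda''(v)\,\tfrac{\ii}{2\pi}\,\partial v\wedge\bar\partial v\;\geq\;0 .$$
Over $\Delta_\rho$ we have $\omega_\varepsilon=w\beta_s\geq0$.

Finally, the function $g=\lambda(v)-v$ over $\Delta_{1/2}$, extended by zero, is integrable on $X$. By the Poincar\'e--Lelong formula,
$$\omega_\varepsilon=\omega+\varepsilon[f^*0]+dd^cg$$
as currents, where $[f^*0]$ is integration over the fiber $t=0$, counted with multiplicity. So $\omega_\varepsilon$ has class $[\omega]+\varepsilon F$.
\end{proof}

\begin{theorem}\label{split}
There exists $p^*\in P$ such that $\iota_{p^*}(\Nef(X))\subseteq\Nef(X_{p^*})$. In particular, if $X$ has no negative curves, then neither does $X_{p^*}$.
\end{theorem}
\begin{proof}
Let $p^*$ be the point given by Lemma~\ref{generic} for the family $\mathcal X\to P$ and the maps $\iota_p$. Given a K\"ahler form $\omega$ on $X$ and $\varepsilon>0$, let $\omega_\varepsilon$ and $\rho$ be as in Proposition~\ref{flatten}, and choose $p\in P$ with $|p|<\rho$. The form $(\omega_\varepsilon)_p$ is induced by $w\beta_s$ over $\Delta_\rho$ and is equal to $\omega_\varepsilon$ elsewhere. It is therefore a closed semipositive $(1,1)$-form on $X_p$, and so its class $\iota_p([\omega]+\varepsilon F)$ is nef. By the choice of $p^*$, which does not depend on $\omega$ or $\varepsilon$, the class $\iota_{p^*}([\omega]+\varepsilon F)$ is nef as well. Every element of $\Nef(X)$ is a limit of classes of the form $[\omega]+\varepsilon F$, and this gives the inclusion. The second statement follows from Lemma~\ref{round} and Proposition~\ref{isometry}.
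\end{proof}

\section{Multiplicities and the ample cone}

To apply Theorem~\ref{split}, we need to know which lists $m_1,\dots,m_r$ can replace a given $n$, and we need surfaces to start from.

\begin{definition}
A finite list of positive integers is \textsl{balanced} if each entry divides the least common multiple of the others. Equivalently, for every prime dividing some entry, the largest power of that prime which divides an entry divides at least two of them. A list $(m_1,\dots,m_k)$ is \textsl{admissible} if, after reordering, there is a $j$ such that both
$$(2,m_1,\dots,m_j)\quad\text{and}\quad(2,m_{j+1},\dots,m_k)$$
are balanced.
\end{definition}

\begin{lemma}\label{arith}
Let $a\in(\Q/\Z)^2$ have order $n$. Then $a$ is a sum of elements of orders $m_1,\dots,m_r$ if and only if $(n,m_1,\dots,m_r)$ is balanced.
\end{lemma}
\begin{proof}
If finitely many torsion elements of an abelian group have sum zero, then the order of each divides the least common multiple of the orders of the others. So the condition is necessary.

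For the converse, recall that $SL(2,\Z)$ acts transitively on the elements of order $n$ in $(\Q/\Z)^2$. Thus it is enough to show that every balanced list $(n_0,\dots,n_r)$ is the list of orders of elements $b_0,\dots,b_r$ with sum zero. Treating the primary components separately, we may assume that all of the $n_i$ are powers of one prime. After reordering, $n_0=n_1$ and $n_i$ divides $n_0$ for all $i$. Put $b_0=(0,1/n_0)$, $b_i=(1/n_i,0)$ for $i\geq2$, and $b_1=-b_0-\sum_{i\geq2}b_i$. Then $n_0b_1=0$ and the second coordinate of $b_1$ has order $n_0$, so that $b_1$ has order $n_1$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{enriques}
There is an Enriques surface with no negative curves which has an elliptic fibration whose two double fibers are of type $2I_0$.
\end{lemma}
\begin{proof}
We use the basic facts on Enriques surfaces in \cite[VIII]{BHPV}. Logarithmic transformations of order $2$ at two smooth fibers of a rational elliptic surface with a section give an Enriques surface with disjoint smooth half-fibers $F_1,F_2$. The normal bundle of $F_i$ is a nontrivial line bundle of order two, and so has no cohomology. Hence, in every small deformation, the $F_i$ deform to disjoint smooth elliptic curves with nontrivial normal bundles. These are again the two half-fibers of an elliptic fibration.

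By adjunction, a negative curve on an Enriques surface is a smooth rational curve. Its inverse image in the $K3$ cover is a disjoint union $C_1\cup C_2$, and $[C_1]-[C_2]$ is a nonzero anti-invariant integral class orthogonal to the period point. By the local Torelli theorem for Enriques surfaces, a very general small deformation has no such class.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(m_1,\dots,m_k)$ be admissible. Then there is an elliptic surface $X$ of genus zero and of type $(m_1,\dots,m_k)$ which has no negative curves. Thus $\Nef(X)=\overline{\mathcal{C}^+}(X)$, and the K\"ahler cone of $X$ is $\mathcal{C}^+(X)$.
\end{theorem}
\begin{proof}
Start with the surface of Lemma~\ref{enriques}. A neighborhood of its first double fiber has the form $T(a)$ with $a$ of order $2$. By Lemma~\ref{arith}, $a$ is a sum of elements of orders $m_1,\dots,m_j$. Theorem~\ref{split} then gives a surface of type $(m_1,\dots,m_j,2)$ with no negative curves. The second double fiber has not been altered, so we can repeat the argument there with $m_{j+1},\dots,m_k$. The last sentence follows from Lemma~\ref{round}.
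\end{proof}

\begin{corollary}\label{symplectic}
Let $Y$ be the oriented smooth $4$-manifold underlying a minimal elliptic surface with $p_g=q=0$ whose type is admissible. Then $Y$ has a symplectic generic complex structure. Every symplectic form on $Y$ compatible with the orientation is cohomologous to a form which is K\"ahler for this complex structure or for its conjugate.
\end{corollary}
\begin{proof}
By Theorem~\ref{deftype} we may identify $Y$ with the surface $X$ of Theorem~\ref{main}. By \cite[Lemma 2.2]{CP}, the complex structure of a minimal K\"ahler surface with $b_+=1$ is symplectic generic if and only if it has no negative curves. For the second statement, the class of a symplectic form has positive square, and so lies in $\pm\mathcal{C}^+(X)$.
\end{proof}

There is also a consequence for canonical metrics. We use the criterion of Li, Shi and Yao \cite[Theorem 1.1]{LSY}, which for a surface takes the following form. Let $\xi$ be a K\"ahler class, let $\alpha(\xi)>0$ be its alpha invariant, and let $K=-\pi c_1(X)$ and $\mu=K\cdot\xi/\xi^2$. If there is an $\varepsilon$ with $0\leq\varepsilon<\frac32\alpha(\xi)$ such that $K+\varepsilon\xi$ and $(2\mu+\varepsilon)\xi-K$ are K\"ahler, then the Mabuchi energy is proper on the class $\xi$. By the theorem of Chen and Cheng \cite{CC}, properness implies that $\xi$ contains a K\"ahler metric of constant scalar curvature.

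\begin{corollary}\label{csck}
Let $X$ be a surface of Kodaira dimension one as in Theorem~\ref{main}. Then every class in $\mathcal{C}^+(X)$ contains a K\"ahler metric of constant scalar curvature.
\end{corollary}
\begin{proof}
Let $\xi\in\mathcal{C}^+(X)$. By \eqref{canonical}, $K$ is a positive multiple of $F$. Hence
$$(2\mu\xi-K)^2=4\mu(\mu\,\xi^2-K\cdot\xi)=0,\qquad(2\mu\xi-K)\cdot\xi=K\cdot\xi>0 .$$
So $2\mu\xi-K$ lies in $\overline{\mathcal{C}^+}(X)=\Nef(X)$, as does $K$. Since $\xi$ is K\"ahler, the criterion applies for every small $\varepsilon>0$.
\end{proof}

For arbitrary multiplicities, we can start from a rational surface instead of an Enriques surface. This gives part of the positive cone.

\begin{theorem}\label{general}
Let $(m_1,\dots,m_k)$ be any list of positive integers and let $M=\lcm(m_1,\dots,m_k)$. There is an elliptic surface $X$ of genus zero and of type $(m_1,\dots,m_k)$ on which every class $\xi$ satisfying
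$$\xi\cdot F>0,\qquad\xi^2\geq(\xi\cdot F)^2/M^2$$
is nef.
\end{theorem}
\begin{proof}
Let $X_0$ be obtained by a logarithmic transformation of order $M$ at a smooth fiber from a rational elliptic surface with a section, all of whose fibers are irreducible. Put $\delta=F/M$, so that $K_{X_0}\equiv-\delta$ by \eqref{canonical}. A negative curve $E$ on $X_0$ is not contained in a fiber. Hence $K_{X_0}\cdot E<0$, and adjunction gives $E^2=-1$ and $E\cdot\delta=1$.

Let $\xi\in H^2(X_0;\R)$ satisfy $w=\xi\cdot\delta>0$ and $\xi^2\geq w^2$. The classes $\xi-\frac w2\delta$ and $E+\frac12\delta$ have nonnegative square and positive intersection with $\delta$, so they lie in $\overline{\mathcal{C}^+}(X_0)$. Therefore
$$\xi\cdot E=\bigl(\xi-\tfrac w2\delta\bigr)\cdot\bigl(E+\tfrac12\delta\bigr)\geq0 .$$
Since $\xi\in\mathcal{C}^+(X_0)$, it is also nonnegative on the curves of nonnegative square, and so it is nef.

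The list $(M,m_1,\dots,m_k)$ is balanced. By Lemma~\ref{arith} and Theorem~\ref{split}, there is a surface $X$ of the given type and an isometry $H^2(X_0;\R)\to H^2(X;\R)$ which preserves $F$ and takes nef classes to nef classes. This proves the theorem.
\end{proof}

\section{Some examples}

\begin{example}\label{contains2}
A balanced list $(m_1,\dots,m_k)$ with $m_1=2$ is admissible: take $j=1$, so that the two lists in the definition are $(2,2)$ and the given one. In particular, Theorem~\ref{main} applies whenever there are $k\geq2$ multiple fibers and all of them are double. For $k=3$ we obtain a surface of Kodaira dimension one without negative curves whose fundamental group is finite, namely the orbifold fundamental group $(\Z/2\Z)^2$ of the base.

Also, if $(m_1,\dots,m_k)$ is arbitrary and $M'=\lcm(2,m_1,\dots,m_k)$, then the list $(2,M',m_1,\dots,m_k)$ is balanced. So every type becomes admissible after adding two multiple fibers.
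\end{example}

\begin{example}
There need not be a double fiber. If $m$ is even, then $(2,m,\dots,m)$ is balanced as soon as $m$ occurs twice. Hence $(m,\dots,m)$ is admissible for $k\geq4$, and so is $(m,m,m',m')$ for any even $m$ and $m'$. The admissible types with three multiple fibers are exactly $(2,2m,2m)$ with $m\geq1$ and $(2,m,2m)$ with $m\geq3$ odd.
\end{example}

\begin{example}
Fix $N\geq2$. A type with $k$ multiple fibers, all of multiplicity at most $N$, is determined by the number of times each of $2,\dots,N$ occurs. So there are $\binom{k+N-2}{N-2}$ such types. If each of $2,\dots,N$ occurs at least twice, the type is admissible by Example~\ref{contains2}. For $k\geq2(N-1)$ there are $\binom{k-N}{N-2}$ types of this kind. Thus the proportion of types to which Corollary~\ref{symplectic} applies tends to $1$ as $k\to\infty$.
\end{example}

\begin{remark}
An admissible list has at least two even entries, and the only admissible type with two multiple fibers is $(2,2)$. For the Dolgachev surfaces, of type $(m_1,m_2)$ with $m_1,m_2\geq2$ coprime, Theorem~\ref{general} gives the nefness of the classes in $\mathcal{C}^+$ with $\xi^2\geq(\xi\cdot F/m_1m_2)^2$, and we do not know whether the remaining classes of $\mathcal{C}^+$ are nef on a very general such surface.

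Theorem~\ref{split} does show that what is left of the problem of Cascini and Panov comes down to the case of two multiple fibers. Indeed, let $k\geq2$ and $n=\lcm(m_2,\dots,m_k)$, so that $(n,m_2,\dots,m_k)$ is balanced. If there is a surface of type $(m_1,n)$ with no negative curves whose second multiple fiber has type $nI_0$, then there is a surface of type $(m_1,\dots,m_k)$ with no negative curves.
\end{remark}

\end{document}
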